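\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\title{Core deformation destabilises a drifting flux lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We calculate the strain-dependent mobility of a slowly drifting, unpinned
triangular vortex lattice from the time-dependent Ginzburg-Landau (TDGL)
equations, keeping all the vortices and the amplitude of the order parameter.
Strain deforms the vortex cores, and this contributes at the same order as the
phase-only terms which predict stable travelling waves. For both standard values
of the TDGL relaxation parameter, 5.79 and 12, it reverses that prediction. In a
strongly type II superconductor, a lattice with spacing much larger than the
coherence length and less than 2.6 penetration depths is {\em linearly unstable}
at arbitrarily small current. We also obtain a necessary and sufficient stability
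condition near the upper critical field, for any Ginzburg-Landau parameter.
\end{abstract}
\maketitle

Lahiri and Ramaswamy \cite{lr} showed that the long-wavelength stability of a
crystal driven through a dissipative medium is decided by two coefficients, $v_2$
and $v_3$ in (\ref{ux}) and (\ref{uy}) below, which describe how its mobility
responds to strain. If $v_2v_3>0$ distortions travel as waves. If $v_2v_3<0$ they
grow, as they do in sedimenting arrays \cite{crow}. Simha and Ramaswamy \cite{sr}
estimated these coefficients for a flux lattice from the motion of two vortices
in a phase-only TDGL theory, and concluded that the lattice is stable. To our
knowledge theirs is still the only such calculation. Later work on clean moving
lattices has treated their shape and orientation \cite{lmr}, their rearrangement
by nonequilibrium quasiparticles at high speed \cite{vp}, and the dissipation
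outside the cores \cite{kogan}. Full lattice sums for driven particles with
dipolar interactions give waves \cite{des}. Chajwa {\it et al.} \cite{chajwa}
remarked that a non-circular cross-section of the flux lines could affect their
stability.

In this Letter we ask whether the waves survive in the {\em full} TDGL equations.
The answer depends on $\gamma=\xi^2/\ell_E^2$, where $\xi$ is the coherence length
and $\ell_E$ the screening length of the electric field \cite{fgamma}. Let $a$ be
the lattice spacing, $\lambda$ the penetration depth, and $\kappa=\lambda/\xi$.
For $\kappa\gg1$ and $a\gg\xi,\ell_E$ we obtain the coefficients to leading order
in $\xi/a$, for any $a/\lambda$. The phase-only theory is recovered as
$\gamma\to0$, and then gives waves at every spacing. For all $\gamma\ge4$,
however, $v_2v_3$ is {\em negative} over an explicit range of spacings. For the
microscopic values $\gamma=5.79$ \cite{schmid} and $12$ \cite{ge} this range
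contains the regime $a\lesssim\lambda$ studied in \cite{sr}. We reduce the problem
to that of one vortex by a matched expansion in $\xi/a$, and then prove the sign
by inequalities which need no model of the core and no numerical input. We also
solve the problem near $H_{c2}$, for all $\kappa$ and $\gamma$.

We first relate the coefficients to the friction of a uniformly strained lattice.
As in \cite{sr}, the flux lines are straight and along $z$, the imposed current
${\bf J}_t=J_t\hat{\bf x}$ is uniform, and there is no pinning, inertia or Hall
effect. To first order in the current, a lattice with uniform symmetric strain
$\bm\epsilon$ moves with velocity ${\bf v}=\bm\eta^{-1}{\bf F}$, where ${\bf F}$
is the Lorentz force and $\bm\eta$ the friction tensor per vortex. Hexagonal
symmetry requires
\begin{equation}
\label{eta}
\bm\eta=\eta_0{\bf 1}+\eta_1({\rm tr}\,\bm\epsilon){\bf 1}
+\eta_2\bm\epsilon^d+O(\epsilon^2),
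\end{equation}
with $\bm\epsilon^d$ the traceless part of $\bm\epsilon$. The undistorted lattice
has velocity $-v_L\hat{\bf y}$. In its rest frame the displacement field obeys
\begin{align}
\label{ux}
\partial_tu_x&=v_1\partial_yu_x+v_2\partial_xu_y+D_\perp\nabla^2u_x
+(D_\parallel-D_\perp)\partial_x\nabla\cdot{\bf u},\\
\label{uy}
\partial_tu_y&=v_3\partial_xu_x+v_4\partial_yu_y+D_\perp\nabla^2u_y
+(D_\parallel-D_\perp)\partial_y\nabla\cdot{\bf u}.
\end{align}
Here $D_\parallel=c_{11}/n\eta_0$ and $D_\perp=c_{66}/n\eta_0$ contain the elastic
moduli and the vortex density $n$, and
\begin{equation}
\label{vi}
v_1=v_2=\frac{v_L\eta_2}{2\eta_0},\qquad
v_3=\frac{v_L(2\eta_1-\eta_2)}{2\eta_0},\qquad v_4=v_3+2v_2 .
\end{equation}

To justify (\ref{vi}) we make the usual assumption that the lattice at rest is
stable, with positive moduli and with translations as its only physical zero
modes. The TDGL equations are local, so their two slow Bloch modes obey
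$\partial_t{\bf u}=\Omega{\bf u}$ with $\Omega$ analytic in the wavevector
${\bf k}$ and in $J_t$. Translation invariance makes $\Omega$ vanish at $k=0$, and
rotation by $\pi$ makes it even in $({\bf k},J_t)$ jointly. Every uniformly
strained, steadily moving lattice is a solution. Hence
${\bf u}=\bm\epsilon\cdot{\bf r}+t\,\delta{\bf v}$, with
$\delta{\bf v}=(v_L/\eta_0)\,\delta\bm\eta\cdot\hat{\bf y}$, solves the linearised
equations, while a rigid rotation leaves ${\bf v}$ unchanged at this order. This
fixes the $kJ_t$ terms as in (\ref{vi}). The $k^2$ terms are those of the lattice
at rest, and the omitted terms are of fourth order in $(k,J_t)$.

If ${\bf k}$ makes an angle $\vartheta$ with $\hat{\bf x}$, the components of
${\bf u}$ along and across it satisfy
\begin{equation}
\label{LT}
\partial_t\begin{pmatrix}u_\parallel\\u_\perp\end{pmatrix}
=\left[ik\begin{pmatrix}v_4\sin\vartheta&v_2\cos\vartheta\\
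v_3\cos\vartheta&v_2\sin\vartheta\end{pmatrix}
-k^2\begin{pmatrix}D_\parallel&0\\0&D_\perp\end{pmatrix}\right]
\begin{pmatrix}u_\parallel\\u_\perp\end{pmatrix}.
\end{equation}
For $v_2v_3>0$ the quantity $|v_3||u_\parallel|^2+|v_2||u_\perp|^2$ decreases, and
there are damped waves in every direction. For $v_2v_3<0$ the growth rate
$\Lambda$ at $\vartheta=0$ obeys
\begin{equation}
\label{growth}
(\Lambda+D_\parallel k^2)(\Lambda+D_\perp k^2)=|v_2v_3|k^2,
\end{equation}
which has a positive root for all $0<k<k_c=(|v_2v_3|/D_\parallel D_\perp)^{1/2}$.

To calculate $\eta_1$ and $\eta_2$ we measure lengths in units of $\xi$ and fields
in units of $H_{c2}$, and choose the unit of time to make the normal conductivity
unity. The TDGL equations are then
\begin{equation}
\label{tdgl}
\gamma(\partial_t+i\Phi)\psi={\bf D}^2\psi+(1-|\psi|^2)\psi,\qquad
{\bf E}+{\rm Im}(\psi^*{\bf D}\psi)=\kappa^2\nabla\times(h\hat{\bf z})+{\bf J}_t,
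\end{equation}
with ${\bf D}=\nabla-i{\bf A}$, $h\hat{\bf z}=\nabla\times{\bf A}$ and
${\bf E}=-\nabla\Phi-\partial_t{\bf A}$. The mean field is
$b=2\pi n=4\pi/\sqrt3a^2$. Write $\psi=fe^{i\chi}$, ${\bf Q}=\nabla\chi-{\bf A}$
and $P=\Phi+\partial_t\chi$. For rigid motion $q=P+{\bf v}\cdot{\bf Q}$ is regular
and periodic, and $-{\bf E}=\nabla q+h\,{\bf v}\times\hat{\bf z}$. We project the
$O(v)$ equations on the gauge and translation zero modes of the static solution
\cite{gk}. This gives ${\bf F}=2\pi{\bf J}_t\times\hat{\bf z}$ and
\begin{equation}
\label{diss}
{\bf v}\cdot\bm\eta\cdot{\bf v}=\min_q\int_{\rm cell}d^2r
\left[\gamma({\bf v}\cdot\nabla f)^2+\gamma f^2(q-{\bf v}\cdot{\bf Q})^2
+|\nabla q+h\,{\bf v}\times\hat{\bf z}|^2\right],
\end{equation}
where $f$, ${\bf Q}$ and $h$ belong to the {\em static} strained lattice.
Equation (\ref{diss}) equates the power supplied to the power dissipated, and the
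minimisation enforces charge conservation. Its one-vortex form is given in
\cite{bm}.

Now let $\kappa\gg1$ and $a\gg\max(1,\gamma^{-1/2})$, with $a/\kappa$ bounded.
Outside the cores $f\simeq1$, $h=H/\kappa^2$ and
${\bf Q}=-\hat{\bf z}\times\nabla H$, where
$H=\sum_{\bf R}K_0(|{\bf r}-{\bf R}|/\kappa)$ is summed over the lattice sites.
The phase-only theory uses these fields everywhere. The minimisation in
(\ref{diss}) can then be done for each reciprocal vector ${\bf G}$ separately:
\begin{equation}
\label{ph}
\bm\eta^{\rm ph}=2\pi b\sum_{\bf G}\left[
\frac{\gamma({\bf 1}-\hat{\bf G}\hat{\bf G})}{\gamma+G^2}
+\frac{\hat{\bf G}\hat{\bf G}}{(1+\kappa^2G^2)^2}\right].
\end{equation}
Poisson summation turns this into a sum over ${\bf R}$. The ${\bf R}=0$ term needs
a core cutoff but does not depend on strain. Up to corrections exponentially small
in $\sqrt\gamma\,a$, the other terms are $\partial_i\partial_jU({\bf R})$, where
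$U$ is radial, decays exponentially, and obeys
$\nabla^2U=\pi rK_1(r/\kappa)/\kappa^3$.

For any such radial function, straining the triangular lattice gives
\begin{equation}
\label{iso}
\delta\sum_{{\bf R}\ne0}\partial_i\partial_jU({\bf R})
=\frac14\Big(\sum_{{\bf R}\ne0}R\,\partial_R\nabla^2U\Big)
\left(\delta_{ij}\,{\rm tr}\,\bm\epsilon+\epsilon^d_{ij}\right).
\end{equation}
Indeed $\sum R_l\partial_i\partial_j\partial_kU$ is isotropic and symmetric in
$ijk$, so it is fixed by its double trace. Define the positive sums
\begin{align}
\label{b1}
b_1&=\sum_{{\bf R}\ne0}\frac{RK_1(R/\kappa)}{2\kappa^3}
=b\sum_{\bf G}\frac1{(1+\kappa^2G^2)^2}-\frac1{2\kappa^2},\\
\label{b2}
b_2&=\sum_{{\bf R}\ne0}\frac{R^2K_0(R/\kappa)}{4\kappa^4}
=b\sum_{\bf G}\frac{1-\kappa^2G^2}{(1+\kappa^2G^2)^3},
\end{align}
both of which reduce to $b$ for $a\ll\lambda$. Then (\ref{iso}) yields
$\eta_1^{\rm ph}=\eta_2^{\rm ph}=-\pi b_2$. The phase-only lattice therefore has
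$v_2=v_3$, and is stable at every spacing \cite{fsign}.

The cores, however, also feel the strain. Applying (\ref{iso}) to
$U=K_0(r/\kappa)$ shows that near the vortex at the origin
\begin{equation}
\label{dH}
\delta H={\rm const}-\tfrac14b_1\left(r^2\,{\rm tr}\,\bm\epsilon
+{\bf r}\cdot\bm\epsilon^d\cdot{\bf r}\right)+O(\epsilon r^4/a^4).
\end{equation}
This changes the friction at order $b_1$, the same order as the phase-only result.
To find the change we split (\ref{diss}) at a radius $r_0$ with
$\max(1,\gamma^{-1/2})\ll r_0\ll a$. Outside, the full and phase-only theories
agree. Inside, (\ref{dH}) is a small perturbation of an isolated vortex. The
relative errors, of order $r_0^{-2}$ and $r_0^2/a^2$ up to logarithms, vanish as
$a\to\infty$ with $r_0=\sqrt a$.

For the isolated vortex we use polar coordinates $(r,\theta)$ and put $s=r^2$, with
primes denoting $d/ds$. Its profile $f$ rises monotonically from 0 to 1, with
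$f\propto r$ at the origin and $f\simeq1-1/2r^2$ far away \cite{herve}. In terms
of $\rho=f^2$, $p=d\ln f/d\ln r$ and $m=s(1-\rho)$, the profile equation reads
\begin{equation}
\label{profile}
s\rho'=p\rho,\qquad 2sp'=1-p^2-m,\qquad p(0)=1,\quad p(\infty)=0 .
\end{equation}
For ${\bf v}=\hat{\bf x}$ the minimiser has $P=N(s)\sin\theta/r$, where
\begin{equation}
\label{N}
N''=VN,\qquad V=\gamma\rho/4s,\qquad N(0)=1,\quad N(\infty)=0 .
\end{equation}
Thus $N$ is positive and decreasing, and
\begin{equation}
\label{sumrule}
\gamma\int_0^\infty\rho N\,ds=4\int_0^\infty sN''ds=4
\end{equation}
whatever the profile. With
\begin{equation}
(\alpha_1,\alpha_2,\alpha_3)=\int_0^\infty\frac{ds}{2s}\,\rho\,(p^2,\,N,\,N^2),
\end{equation}
the friction has the familiar value $\eta_0=\pi\gamma(\alpha_1+\alpha_2)$
\cite{gk,bm}.

A dilation changes the field at the core by $\delta h=-b_1{\rm tr}\,\bm\epsilon$.
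Then $\delta{\bf Q}=-\delta h\,\hat{\bf z}\times{\bf r}/2$ and
$Q^2=r^{-2}-\delta h$, so $f(r)$ becomes $\sqrt{1+\delta h}\,f(\sqrt{1+\delta h}\,r)$.
Shift $q$ by ${\bf v}\cdot\delta{\bf Q}$ in (\ref{diss}). The only explicit term
of order $\delta h$ that remains is a surface integral at $r_0$, which is the same
in the phase-only theory. The rest is the one-vortex functional for the rescaled
profile, whose minimum is $(1+\delta h)\eta_0$. The core thus adds $-b_1\eta_0$ to
$\eta_1$.

A shear $\bm\epsilon={\rm diag}(e,-e)$ imposes the flow
$\delta{\bf Q}=\nabla(ws\sin2\theta)$, with $w=b_1e/4$. We write the response as
\begin{equation}
\delta f=-wf\,g(s)\cos2\theta,\qquad \delta\chi=w\,[s+\varphi(s)]\sin2\theta .
\end{equation}
Linearising $\nabla\cdot(f^2\nabla\chi)=0$ and
$\nabla^2f=f(|\nabla\chi|^2-1+f^2)$ gives
\begin{equation}
\label{core}
{\cal L}\varphi-\varphi+g+sp=0,\qquad
{\cal L}g-(1+\tfrac12s\rho)g+\varphi+s=0,
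\end{equation}
where ${\cal L}g=(s/\rho)(s\rho g')'=s^2g''+(1+p)sg'$. Regularity of $\psi$
requires $g(0)=\varphi(0)$, both finite. Matching requires $g$ and $\varphi$ to be
bounded, and (\ref{core}) then gives $g(\infty)=2$ and $\varphi(\infty)=3$
\cite{fexist}.

Since (\ref{diss}) is stationary in $q$, the inner region contributes
\begin{align}
\delta\eta_{xx}&=2\gamma\int d^2r\left[\partial_xf\,\partial_x\delta f
+f\,\delta f\,P^2-f^2P\,\partial_x\delta\chi\right]
+2\oint_{r_0}\delta q\,\partial_rq\,dl\nonumber\\
\label{var}
&=-\pi\gamma wI-2\pi\gamma w\int_0^\infty\rho N\,ds+4\pi w ,
\end{align}
where we used $q=-\sin\theta/r$ and $\delta q=2wr\sin\theta$ near $r_0$, and
\begin{equation}
\label{I}
I=\int_0^\infty\frac{ds}{2s}\,\rho\left[\left(2p-p^2-2sp'-N^2\right)g
+2N(s\varphi)'\right].
\end{equation}
By (\ref{sumrule}), the last two terms of (\ref{var}) add up to $-4\pi w$ for any
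profile, including $f=1$. They are therefore already counted in
$\bm\eta^{\rm ph}$. Collecting the contributions, we have
\begin{equation}
\label{main}
\eta_1=-\pi\left[b_2+\gamma(\alpha_1+\alpha_2)b_1\right],\qquad
\eta_2=-\pi\left[b_2+\tfrac14\gamma I\,b_1\right].
\end{equation}
By (\ref{vi}), we then have $v_2<0<v_3$ whenever
\begin{equation}
\label{crit}
\tfrac14\gamma\left[I-8(\alpha_1+\alpha_2)\right]>b_2/b_1 .
\end{equation}

We now bound the left side of (\ref{crit}) from below, treating in turn $p$, the
pair $(g,\varphi)$, and $N$. From (\ref{profile}), $p$ cannot cross 1 upwards, so
$0<p<1$ for $s>0$. It follows that $2sp'\ge-s$ and $p\ge1-s/2$. Eliminating $m$
with $sm'=(1+p)m-sp$ gives a closed equation,
\begin{equation}
\label{peq}
2s^2p''=Z(s,p)\equiv sp-(1-p)(1+p)^2 .
\end{equation}
We claim that
\begin{equation}
\label{pb}
p\le\frac4{4+s},\qquad
s\ge X(p)\equiv\frac{(1-p)(1+7p)}{p(1+p)}=\frac1p+\frac{12}{1+p}-7 .
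\end{equation}
Since $X$ decreases, the second statement is a lower bound on $p$. For
$Y=4/(4+s)$ we find $2s^2Y''-Z(s,Y)=-3(1-Y)^3\le0$. The curve $s=X(Y)$ can be
written as $Y=\sigma/(2-\sigma)$, $s=2/\sigma+4-6\sigma$, with $0<\sigma\le1$. On
it $Y''=Y^3(2+3\sigma^3)/(1+3\sigma^2)^3$, and
\begin{equation}
2s^2Y''-Z(s,Y)=\frac{3\sigma(1-\sigma)Y(1-Y)^2}{2(1+3\sigma^2)^3}
\left[17(1+\sigma)+(6\sigma^2+9\sigma^4)(5-3\sigma)\right]\ge0 .
\end{equation}
In both cases $p-Y$ vanishes at $0$ and $\infty$. Moreover
$\partial_pZ=s+(1+p)(3p-1)$ is positive between $p$ and $Y$: this is clear for
$s\ge1$, and for $s<1$ both functions exceed $1/3$. Hence $p-Y$ has no positive
maximum in the first case and no negative minimum in the second, which proves
(\ref{pb}).

We need three consequences. First, (\ref{profile}) gives
$p=1-s/4+[\rho'(0)-\frac1{16}]s^2/6+\dots$, so the upper bound implies
$\rho'(0)\le7/16$. Second, $1+7p\ge(1+p)^3$, so the lower bound implies $Z\ge0$.
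Thus $p$ is convex, which gives $p'\le0$ and $p\ge1-s/4$. Third, $W=sp-m$ obeys
\begin{equation}
2sW'=(s+2+2p)W-s\left[sp-(1-p)(1+3p)\right],
\end{equation}
and the square bracket is non-negative by (\ref{pb}). If $W$ were negative
anywhere it would diverge exponentially, contradicting $W\ge-s$. So $W\ge0$. Since
also $\{\rho\,[2(1-p^2)-m]\}'=\rho W/s$, we conclude that
\begin{equation}
\label{mb}
\rho\ge1-p,\qquad m\le2(1-p^2).
\end{equation}

Next we show that the core deformation satisfies
\begin{equation}
\label{gb}
g\ge g_-\equiv2+3p,\qquad \varphi\ge\varphi_-\equiv3+2\tau,\qquad
\tau=\frac8{8+s}.
\end{equation}
These trial functions have the correct limits at infinity, and both equal 5 at the
origin. Using ${\cal L}p=(s\rho p-m)/2$, we find that they turn the left sides of
(\ref{core}) into
\begin{equation}
{\cal R}_1=p\,[3+s-2\tau(1-\tau)]-(1+6\tau^2-4\tau^3),\qquad
{\cal R}_2=1+2\tau-3p-\tfrac12m .
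\end{equation}
By (\ref{mb}) and (\ref{pb}),
\begin{equation}
{\cal R}_2\ge2\tau-(3p-p^2)\ge\frac{16}{8+s}-\frac{32+12s}{(4+s)^2}
=\frac{4s^2}{(8+s)(4+s)^2}\ge0 .
\end{equation}
Let $p_*(s)$ be the value of $p$ at which ${\cal R}_1$ would vanish. Substituting
$s=8(1-\tau)/\tau$ gives
\begin{equation}
X(p_*)-s=\frac{2(1-\tau)^2\left[(4-10\tau+\tau^3)^2+\tau(1-2\tau)^2
+\tau^3(48-44\tau+4\tau^2-\tau^3)\right]}
{(1+6\tau^2-4\tau^3)(4-2\tau-\tau^2+4\tau^3-2\tau^4)}\ge0 .
\end{equation}
Hence $X(p_*)\ge s\ge X(p)$, so that $p\ge p_*$ and ${\cal R}_1\ge0$.

The differences $\hat\varphi=\varphi-\varphi_-$ and $\hat g=g-g_-$ therefore obey
\begin{equation}
\label{mp}
{\cal L}\hat\varphi\le\hat\varphi-\hat g,\qquad
{\cal L}\hat g\le\hat g-\hat\varphi+\tfrac12s\rho\,\hat g ,
\end{equation}
and we can argue as in the maximum principle for cooperative systems \cite{pw}.
Both differences vanish at infinity. Suppose the lowest value taken by either is
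$M<0$. If $\hat g=M$ at some $s>0$, the second inequality has a non-negative left
side and a negative right side there. If $\hat\varphi=M$ at some $s>0$, the first
inequality forces $\hat g=M$ at that point, which we have just excluded. If $M$ is
attained at $s=0$, both functions equal $M$ there. Then
${\cal L}(\hat\varphi+\hat g)<0$ for small $s$, so their sum falls below $2M$,
again a contradiction. This proves (\ref{gb}).

To use (\ref{gb}) we must check that $I$ increases with $g$ and $\varphi$. After an
integration by parts, the weight of $\varphi$ in (\ref{I}) is $-s(\rho N/s)'$.
This is positive because $N$ and $\rho/s$ both decrease. For the weight of $g$ we
assume from here on that $\gamma\ge4$. Then (\ref{mb}) and (\ref{pb}) give
$V\ge(1-p)/s\ge1/(4+s)$. The function $Y=4/(4+s)$ thus satisfies $Y''\le VY$, and
comparison with (\ref{N}) shows that $N\le4/(4+s)$. Also $p\ge1/(1+s)$ by
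(\ref{pb}), and $p'\le0$. Therefore
\begin{equation}
2p-p^2-2sp'-N^2\ge\frac{1+2s}{(1+s)^2}-\frac{16}{(4+s)^2}
=\frac{s(8+s+2s^2)}{(1+s)^2(4+s)^2}\ge0 .
\end{equation}
We may thus insert $g_-$ and $\varphi_-$ in (\ref{I}). Integration by parts with
$s\rho'=p\rho$ gives
\begin{equation}
\int_0^\infty\frac{ds}{2s}\,\rho\,(2p-p^2-2sp')\,(1,\,p)=(1+\alpha_1,\,2\alpha_1).
\end{equation}
In the other terms we use $g_-\le5$, $2(s\varphi_-)'=6+4\tau^2\ge10-s$, and
(\ref{sumrule}). The constant $\alpha_1$ cancels, leaving
\begin{equation}
\label{Ib}
I-8(\alpha_1+\alpha_2)\ge2-2/\gamma+2\alpha_2-5\alpha_3 .
\end{equation}

It remains to bound $\alpha_2$ and $\alpha_3$. We have $V'/V=(p-1)/s\ge-1/4$ and
$V\le V(0)\le7\gamma/64$. The positive, finite function $\mu=-VN/N'$ therefore
obeys
\begin{equation}
\mu'=\mu^2+\mu V'/V-V\ge\mu^2-\mu/4-V(0).
\end{equation}
Put $S=[V(0)+1/64]^{1/2}\le\sqrt{1+7\gamma}/8$. If $\mu$ ever exceeded $S+1/8$ it
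would diverge at finite $s$, so $\mu\le S+1/8$ everywhere. Consequently
\begin{equation}
\gamma\alpha_2=\frac{2V(0)}{\mu(0)}\ge2S-\frac14,\qquad
\gamma\alpha_3=-2\int_0^\infty\mu NN'\,ds\le S+\frac18 ,
\end{equation}
and (\ref{Ib}) becomes
\begin{equation}
\label{Theta}
\tfrac14\gamma\left[I-8(\alpha_1+\alpha_2)\right]\ge\Theta(\gamma)
\equiv\frac\gamma2-\frac{25+\sqrt{1+7\gamma}}{32}.
\end{equation}
The function $\Theta$ is increasing, with $\Theta(4)=1.05$, $\Theta(5.79)=1.91$ and
$\Theta(12)=4.93$.

As for the right side of (\ref{crit}), (\ref{b1}) gives $b_1\ge b-1/2\kappa^2$, and
(\ref{b2}) gives $b_2\le b$ for $a<4\pi\lambda/\sqrt3$. We arrive at our main
result: {\em for $\kappa\gg1$, $a\gg\xi$ and $\gamma\ge4$, the slowly drifting
lattice is linearly unstable whenever}
\begin{equation}
\label{result}
\frac{a^2}{\lambda^2}<\frac{8\pi}{\sqrt3}\left[1-\frac1{\Theta(\gamma)}\right].
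\end{equation}
This covers $a<0.8\lambda$ for $\gamma=4$, $a<2.6\lambda$ for $\gamma=5.79$, and
$a<3.4\lambda$ for $\gamma=12$. Equation (\ref{main}) also shows where the waves of
\cite{sr} survive. The core terms become negligible as $\gamma\to0$, and also for
$a\gg\lambda$, where $b_2/b_1\simeq a/2\lambda$. In these limits waves travel
across the drift with speed $\pi b_2v_L/2\eta_0$.

The mechanism of the instability is simple. Since $g>0$, a core elongates along the
axis on which the lattice is stretched, and since $I>0$ it slides more easily
along that axis. A compression along $x$ then has two effects. It raises the
density, which increases the friction, and it streamlines the cores along the
drift, which lowers it. Condition (\ref{crit}) says that the second effect wins, so
a compressed strip runs ahead. The cores on its sheared flanks are tilted, and
glide towards the strip, compressing it further.

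We turn next to fields just below $H_{c2}$, with any $\kappa>1/\sqrt2$ and any
$\gamma$. Expanding the squares in (\ref{diss}) and using the static supercurrent
${\bf j}=f^2{\bf Q}=\kappa^2\nabla h\times\hat{\bf z}$, we obtain
\begin{equation}
\label{high}
n\,{\bf v}\cdot\bm\eta\cdot{\bf v}
=\left\langle\gamma|{\bf v}\cdot{\bf D}\psi|^2+h^2v^2\right\rangle
+\min_q\left\langle|\nabla q|^2+\gamma f^2q^2
-2(\gamma-\kappa^{-2})\,q\,{\bf v}\cdot{\bf j}\right\rangle ,
\end{equation}
where the brackets denote cell averages. Put $\nu=G^2/2b$ and
$\beta=\sum_{\bf G}\exp(-\nu)$. To leading order in $1-b$, Abrikosov's solution for
any Bravais lattice \cite{abr} has ${\bf j}=\hat{\bf z}\times\nabla f^2/2$, and the
Fourier coefficients of $f^2$ have modulus $\bar\rho\exp(-\nu/2)$. The mean density
$\bar\rho$ and the energy
${\cal E}=\langle|{\bf D}\psi|^2+\frac12(1-f^2)^2+\kappa^2h^2\rangle$ are
\begin{equation}
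\bar\rho=\frac{2\kappa^2(1-b)}{1+(2\kappa^2-1)\beta},\qquad
{\cal E}=\frac12+\kappa^2b^2-\frac{\kappa^2(1-b)^2}{1+(2\kappa^2-1)\beta}.
\end{equation}
The trace of (\ref{high}) gives the known flux-flow friction
$n\eta_0=b^2+\gamma\bar\rho/2+O(\bar\rho^2)$ \cite{schmid,th}. Hence, as $b\to1$,
\begin{equation}
\label{e1}
\eta_1=-b\frac{\partial\eta_0}{\partial b}
=2\pi\left[\frac{\gamma\kappa^2}{1+(2\kappa^2-1)\beta}-1\right].
\end{equation}

The anisotropy first appears at order $\bar\rho^2$, and comes from both terms of
(\ref{high}). Stretch the lattice by $\exp(\pm e)$ along $x$ and $y$. If $\theta_G$
is the polar angle of ${\bf G}$, then $\nu$ becomes
$\nu(\cosh2e-\sinh2e\cos2\theta_G)$, and $\delta\theta_G=e\sin2\theta_G$. Averaging
over hexagonal shells gives, to leading order,
$\sum_{{\bf G}\ne0}\exp(-\nu)\cos2\theta_G=\beta_1e$ and $\delta\beta=\beta_2e^2$,
with
\begin{equation}
\beta_1=\sum_{{\bf G}\ne0}(\nu-1)\exp(-\nu)=0.420,\qquad
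\beta_2=\sum_{{\bf G}\ne0}\nu(\nu-2)\exp(-\nu)=0.953 .
\end{equation}
The shells $\nu=(2\pi/\sqrt3)(1,3,4)$, of six vectors each, suffice for these
figures and for $\beta=1.160$. Rescaling the coordinates in ${\cal E}$, as in the
virial theorem of \cite{dgr}, shows that
\begin{equation}
\left\langle|D_x\psi|^2-|D_y\psi|^2\right\rangle=-\tfrac12\,d{\cal E}/de
=-\tfrac14(2-\kappa^{-2})\beta_2\bar\rho^2e .
\end{equation}
In the second term of (\ref{high}), $\gamma f^2q^2$ matters only at order
$\bar\rho^3$. The minimum is then
$-\frac14(\gamma-\kappa^{-2})^2\bar\rho^2\sum_{{\bf G}\ne0}\exp(-\nu)
|{\bf v}\times\hat{\bf G}|^2$. Since $\eta_{xx}-\eta_{yy}=2\eta_2e$, we find
\begin{equation}
\label{e2}
\eta_2=\frac{\pi\bar\rho^2}4\left[\beta_1(\gamma-\kappa^{-2})^2
-\beta_2\gamma(2-\kappa^{-2})\right]+O(\bar\rho^3).
\end{equation}

Provided neither of the square brackets in (\ref{e1}) and (\ref{e2}) vanishes,
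$v_2v_3$ has the sign of their product as $b\to1$. The lattice is then stable at
long wavelengths {\em if and only if} they have the same sign. For
$\kappa\to\infty$ it is unstable in the window
\begin{equation}
\label{window}
2\beta=2.32<\gamma<2\beta_2/\beta_1=4.54 ,
\end{equation}
and supports waves on either side of it. Together, (\ref{result}) and
(\ref{window}) show that a strongly type II superconductor has an unstable range of
fields for {\em every} $\gamma>2\beta$. For $\gamma=5.79$ and $12$ the stability is
re-entrant: there are waves at very low fields, an instability for
$\xi\ll a\lesssim\lambda$, and waves again near $H_{c2}$.

We can estimate the scales on which the instability acts. For
$\xi\ll a\ll\lambda$, the London moduli \cite{abr} in our units are
$c_{11}=\kappa^2b^2$ and $c_{66}=b/8$, and the depairing current is
$J_d=2/3\sqrt3$. Take $\gamma=12$, for which $\alpha_1=0.279$ and $\alpha_2=0.159$
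\cite{bm}. Then (\ref{main}) and (\ref{Theta}) give
$|v_2v_3|^{1/2}\ge0.76\,bv_L$. The largest growth rate allowed by (\ref{growth}) is
$\Lambda_{\max}=|v_2v_3|/(\sqrt{D_\parallel}+\sqrt{D_\perp})^2$. The shortest
unstable wavelength, and the distance drifted in one growth time, therefore obey
\begin{equation}
\frac{2\pi}{k_c}\lesssim\frac{8\lambda}{\sqrt b}\,\frac{J_d}{J_t},\qquad
\frac{v_L}{\Lambda_{\max}}\lesssim\frac{5\kappa\lambda}{b}\,\frac{J_d}{J_t}.
\end{equation}
As a rough illustration, take $\lambda=700$\,\AA\ and $\xi=80$\,\AA\ as in
\cite{sr}, with $b=0.1$ and $J_t=10^{-2}J_d$. The two lengths are then about
$0.2$\,mm and $3$\,mm. The instability thus needs large, clean samples. It is
compatible with well-ordered flow on smaller scales, and with the absence of
rearrangements in simulations of (\ref{tdgl}) on narrow strips \cite{vp}.

In closing, we have shown that the stability of a drifting flux lattice cannot be
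decided from the phase of the order parameter alone, however large $\kappa$ may
be. With the cores included, the standard TDGL equations make the lattice unstable
in the regime where it was thought to carry waves. Our analysis is linear and is
confined to straight, unpinned lines at small current. The condition
(\ref{result}) is sufficient and is not claimed to be sharp. The stability boundary
at intermediate fields, and the state to which the instability leads, remain open.

\begin{thebibliography}{99}
\bibitem{fgamma} This parameter is often called $u$. In the notation of \cite{sr}
it is $\gamma_1/\sigma_{xx}=\alpha^2/\kappa^2$.
\bibitem{fsign} Both coefficients are negative, whereas the pair estimate of
\cite{sr} makes both positive. The sign of the product is the same. For related
lattice sums in driven suspensions see \cite{des}.
\bibitem{fexist} The equations for $(g,s+\varphi)$ are homogeneous and have two
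independent solutions regular at the origin. Some combination of them is free of
the single exponentially growing mode. If its coefficient of $s$ at infinity
vanished, it would decay, and the argument following (\ref{mp}), applied with both
signs, would make it zero. The solution therefore exists and is unique.
\end{thebibliography}

\end{document}
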